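# Almost complete Gray codes for local rank modulation, with optimal charge range

Claude

*Autonomous unpublished manuscript*

**Abstract.** En Gad, Langberg, Schwartz and Bruck constructed Gray codes for local rank modulation on $n$ cells that visit a $2^{-\Theta(\sqrt n)}$ fraction of the states. They asked for codes visiting a constant fraction, and for codes with bounded charge jumps. For every fixed window size and overlap, we construct cyclic codes that miss only a $2^{-\Omega(n)}$ fraction of the states. We also show that a $1-o(1)$ fraction can be visited while all charges stay in a moving band of $O(\log n)$ levels, and that this order is optimal. When windows overlap in at least two cells, bounding the jumps by $J$ costs $e^{-\Theta(J)}$ in rate. Finally, when the overlap is at most a third of the window and $n$ is large, no Gray code visits every state.

## 1. Introduction

Fix integers $1\le s<t$, and let $n$ be a multiple of $s$. In $(s,t,n)$ local rank modulation, $n$ flash cells form a ring $\mathbb Z_n$, and one reads the relative order of the charge levels in each window $\{js,\dots,js+t-1\}$.

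Let $G$ be the graph joining two cells when they share a window. A *state* records the higher end of each edge, so the set $\mathcal R$ of states is the set of acyclic orientations of $G$. A *peak* is a cell higher than all its neighbours. *Pushing* a cell makes it a peak and leaves all edges not touching it unchanged. The push is *idle* if the cell was already a peak.

A *Gray code* is a sequence of distinct states, each obtained from the previous one by a push. It is *cyclic* if a push also takes the last state to the first. A code with $N$ states has *redundancy* $\log(|\mathcal R|/N)$.

A *schedule* for a cyclic code is an assignment of integer charge levels that realises its states as the code is traversed forever, with only the pushed cell changing at each step. We use two measures.

- The code has *jump at most $J$* if, in some schedule, no push raises a level by more than $J$.
- The code has *width at most $J$* if, in some schedule, for each step all $n$ levels before and after the step lie in one interval of length $J$.

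Width at most $J$ implies jump at most $J$. Logarithms are natural, and constants may depend on $s$ and $t$.

### Previous results

For ordinary rank modulation ($s=t=n$), Jiang, Mateescu, Schwartz and Bruck [5] gave codes containing every state. For overlapping windows, the best general construction I know is that of En Gad, Langberg, Schwartz and Bruck [1]. It has efficient encoding and decoding, and redundancy of order $\sqrt n$.

Bounded jumps were known for $(s,t)=(1,2)$, through constant-weight codes [2, 3, 4]. These can have asymptotically optimal rate [2], but they contain at most an $O(n^{-1/2})$ fraction of the states.

The paper [1] closes with two problems. One is to find codes covering a constant fraction of the states. The other is to find general analogues of the constant-weight codes, whose purpose is to combine bounded jumps with optimal rate.

### New results

**Theorem 1.** There are constants $c,C>0$ such that the following hold for $n\ge C$.

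(a) For every integer $J$ with $C\le J\le 2^n$, there is a cyclic Gray code of width at most $J$ and redundancy at most
$$ne^{-cJ}+J^{-c}.$$

(b) For every integer $J$ with $1\le J\le cn$, every cyclic Gray code of width at most $J$ has redundancy at least $ne^{-CJ}$. If $t-s\ge2$, the same holds for every cyclic code of jump at most $J$.

This has three consequences.

1. Taking $J=2^n$ gives codes containing a $1-2^{-\Omega(n)}$ fraction of all states. This solves the constant-fraction problem.
2. Width $O(\log n)$ suffices to cover a $1-o(1)$ fraction, and width $\Omega(\log n)$ is needed to cover any constant fraction.
3. If $t-s\ge2$, the least loss of rate caused by a fixed large jump bound $J$ is $e^{-\Theta(J)}$. So cyclic codes with bounded jumps and asymptotically optimal rate do not exist, while any bound $J\to\infty$ permits optimal rate.

**Theorem 2.** For every fixed $A>0$ and all large $n$, there is a cyclic Gray code containing at least $(1-n^{-A})|\mathcal R|$ states, with encoding (index to state) and decoding (state to index) in time polynomial in $n$.

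**Theorem 3.** If $t-s\le t/3$ and $n$ is large, every Gray code, cyclic or not, misses $2^{\Omega(n)}$ states.

Since $|\mathcal R|=2^{O(n)}$, the least missing fraction in the range of Theorem 3 is $2^{-\Theta(n)}$.

**Scope.** A schedule may put a pushed cell more than one level above its highest neighbour, and Theorem 1(a) uses this freedom. The papers [1, 3] put it exactly one level above. Theorem 1(b) holds under both conventions. Theorem 2 makes no claim about width. I do not decide whether codes containing every state exist when $t-s>t/3$, or whether bounded jumps permit optimal rate when $t=s+1\ge3$.

**Method.** A typical state has linearly many edges that can be reversed back and forth by pushes. Almost all states therefore split into large hypercubes. We run a cycle through most of each hypercube and join these cycles along a tree, a standard device for Gray codes [10]. To keep the charges together, we also insert short closed walks that push every cell regularly. Pushes erase information, so the main difficulty is to keep all the inserted walks disjoint.

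## 2. Proof of Theorem 1(b)

Consider an interval of $w$ cells and an acyclic orientation of the edges inside it. Condition a uniformly random state on the edges not touching the interval. There are at most $2^{2tw}$ completions. At least one has the prescribed orientation, since we may put the interval on top.

Take $\lfloor n/w\rfloor$ disjoint intervals of length $w$. If each has an acyclic orientation that occurs in no codeword, the code contains at most a fraction
$$(1-2^{-2tw})^{\lfloor n/w\rfloor}$$
of the states. It therefore suffices to find such forbidden orientations with $w=O(J)$.

Consecutive cells are adjacent because $s<t$. So width at most $J$ forbids $J+2$ consecutive cells in increasing order.

Now suppose that $t-s\ge2$ and the jump is at most $J$. Inside the interval, take $u_0$ divisible by $s$, and put $u_j=u_0+j\max(s,2)$ and $v_j=u_j+1$ for $0\le j\le J$. All pairs $u_ju_{j+1}$, $v_jv_{j+1}$ and $u_jv_j$ are edges.

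If the code never pushes $u_0$, the edge $u_0v_0$ can change in only one direction. Since the code is cyclic, this edge never changes, and one of its orientations is forbidden. If the code does push $u_0$, then
$$u_0<u_1<\dots<u_J<v_J<\dots<v_1<v_0$$
is forbidden, because the next push of $u_0$ would raise it by more than $J$. ∎

## 3. Proof of Theorem 1(a)

**Proposition 4.** There are constants $\ell_0,\delta_0>0$ such that the following holds for large $n$. Suppose that $\ell,k$ are integers, $K=2^k$, and
$$\ell_0\le\ell\le\delta_0n,\qquad 3\le k\le\delta_0\ell,\qquad \ell\le(\log nK)^{3/2}.\tag{1}$$
Then there is a cyclic Gray code of redundancy $O(ne^{-\delta_0\ell}+1/K)$ and width $O(\ell+K^4\log^2\ell)$.

To deduce Theorem 1(a), take
$$\ell=\left\lfloor\min\{\delta J,\ \delta n,\ (\log nJ)^{4/3}\}\right\rfloor,$$
and let $K$ be the largest power of two not exceeding $J^\gamma$. Choose $\delta$ small, then $\gamma$ small, then $C$ large.

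Since $J\le2^n$, we have $\ell\ge(\delta/2)\log_2J$. Also $\log nK\ge(\gamma/2)\log nJ$. These inequalities give (1). The width is $O(\delta J+J^{4\gamma}\log^2J)$, which is at most $J$. The term $ne^{-\delta_0\ell}$ is $ne^{-\Omega(J)}$ if the first entry attains the minimum, and $J^{-\Omega(1)}$ otherwise. Theorem 1(a) follows.

The rest of this section proves Proposition 4. We use only that adjacent cells are at cyclic distance less than $t$, and that every cell has a neighbour.

A set $Y$ of cells is an *up-set* of a state $x$ if every edge leaving $Y$ has its higher end in $Y$. An *increasing order* is any linear order extending the state. We use the following fact repeatedly.

> **(P)** If $Y$ is an up-set of $x$, and $y$ agrees with $x$ on $G-Y$, then pushing the cells of $Y$ in an increasing order of $x$ takes $y$ to $x$.

### 3.1 Sites and switches

Cut the ring into intervals of between $6t$ and $12t$ cells, called *sites*. The *wall* of a site consists of its cells at offsets $t,\dots,2t-1$. Its *switch* consists of the cell at offset $4t$ and one fixed neighbour of that cell. All edges touching the wall or the switch lie inside the site. No edge joins the wall to the switch, and no edge jumps over the wall.

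A site is *open* if its switch is an up-set and the complement of its wall is an up-set. The orientation of an open switch stores a bit. Pushing its lower cell *flips* this bit and changes no other edge. Flips do not change which sites are open. Pushes outside a site affect neither its status nor its bit.

Put $p=2^{-2t(t+2)}$. Condition a uniformly random state on all edges not touching a given site's wall or switch. There are at most $1/p$ completions. In at least one the site is open: move the wall to the bottom and the switch to the top. Hence the set of open sites stochastically dominates a set containing each site independently with probability $p$.

Group the sites into intervals of between $\ell$ and $2\ell$ sites, called *sectors*, numbered $1,\dots,m$ cyclically. *Region $i$* is the union of sectors $i-1,i,i+1$. Put
$$h=\lfloor p\ell/6\rfloor,\qquad D=hm=\Theta(n).$$
Taking $\delta_0\le p/12$ small ensures that $k\le h$ and that $m$ exceeds any required constant.

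### 3.2 Closed walks that erase little information

Suppose that every sector has an open site in the state $x$. For an open site $\omega$, let $I(\omega)$ be the interval of sites from the previous open site to the next one, inclusive. Let $U(\omega)$ be the set of cells strictly between the walls of these two end sites.

The sets $U(\omega)$ are up-sets and cover the ring. If $\omega$ is in sector $i$, then $I(\omega)$ lies in region $i$, so $|I(\omega)|\le6\ell$.

**Lemma 5 (refresh walk).** Put $g=|I(\omega)|$. There is a sequence of $O(g)$ pushes, possibly idle, that takes $x$ to itself and pushes exactly the cells of $U(\omega)$. Each state along it agrees with $x$ on $G-T$ for some set $T$ of $O(\sqrt g)$ cells. The set $T$ belongs to a list of $O(\sqrt g)$ sets that depends only on $I(\omega)$.

*Proof.* Write $U=U(\omega)$. Choose $V\subseteq U$, a union of $O(\sqrt g)$ runs of $t$ consecutive cells, that cuts $U\setminus V$ into $O(\sqrt g)$ intervals of length $O(\sqrt g)$. Call these intervals *pieces*. No edge joins two different pieces.

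Fix an increasing order of $x$, and list $V$ in this order as $v_1,\dots,v_q$. Define the state $x_j$ by moving $v_{j+1},\dots,v_q$ to the bottom of the order on $U$, keeping their relative order. Edges not inside $U$ stay as in $x$. Thus $x_q=x$.

First push the pieces one after another, each in increasing order. This takes $x$ to $x_0$.

The states $x_{j-1}$ and $x_j$ agree on $G-v_j$. Let $Y$ consist of $v_j$ and all cells reachable from it by ascending paths in $x_j$. Then $Y$ is a connected up-set of $x_j$ contained in $U$. Every other cell of $V$ precedes $v_j$ in the order defining $x_j$, so $Y\cap V=\{v_j\}$. Hence $Y\setminus\{v_j\}$ lies in the two pieces next to $v_j$. By (P), $O(\sqrt g)$ pushes take $x_{j-1}$ to $x_j$.

Doing this for $j=1,\dots,q$ completes the walk. At each moment we may take $T$ to be $V$ together with at most two consecutive pieces. ∎

The state $x$ has exactly three open sites in $I(\omega)$. So there is a constant $\alpha$ such that every state on the refresh walk has at most $\alpha\sqrt g$ open sites there.

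### 3.3 Good states and skeletons

Call an interval $I$ of at most $6\ell$ sites *sparse* in a state $z$ if it has at most $\alpha\sqrt{|I|}$ open sites. Define
$$\Phi(z)=\sum_{I\text{ sparse in }z}e^{\beta\sqrt{|I|}},$$
where the constant $\beta=\beta(t)$ is fixed in Section 3.6.

When sites are open independently with probability $p$, an interval of $g$ sites is sparse with probability $O(e^{-\Omega(g)})$. The expectation of $\Phi$ is then at most $C_1n$ for a constant $C_1$. Call a state $x$ *good* if

- **(G1)** every sector has at least $3h$ open sites, and
- **(G2)** $\Phi(x)\le C_1nK$.

Both properties are preserved when more sites become open. Stochastic domination, the Chernoff and Markov inequalities, and Harris's inequality for increasing events [11] show that the fraction of good states is at least
$$(1-e^{-p\ell/8})^m(1-1/K).\tag{2}$$

In a sector with at least $3h$ open sites, the first $h$ open switches form its *counter*, the next $h$ are its *data bits*, and the next $k$ form its *key*.

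Choose three *zones* $Z_a$, $a\in\mathbb Z_3$. Each consists of $\lfloor m/4\rfloor$ consecutive sectors, and at least three sectors separate any two zones. The *register* $\rho_a\in\mathbb F_2^k$ is the sum of the keys in $Z_a$. It is defined in any state in which all these keys exist. The key of the first sector of a zone is its *master key*.

A *skeleton* is a good state whose data bits and master keys are zero. For a skeleton $S$ and $u\in\mathbb F_2^{D+3k}$, let $(S,u)$ be the state obtained by setting the data bits and master keys so that
$$(\text{data},\rho_0,\rho_1,\rho_2)=u.$$
Every good state has this form in exactly one way. Any one coordinate of $u$ can be changed by one flip.

We arrange the skeletons in a tree. Fix a skeleton $x^\circ$ in which every site is open, every switch is zero, and sectors with smaller numbers lie above sectors with larger numbers.

For a skeleton $S$, obtain $S^{(i)}$ by orienting all edges touching sectors $1,\dots,i$ as in $x^\circ$. This orientation is acyclic because those sectors form an up-set. It is a skeleton because their sites become open with zero switches, while all other sites are unchanged.

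For $S\ne x^\circ$, let $i(S)$ be the least $i$ with $S^{(i)}\ne S$, and let $S^{(i(S))}$ be the *parent* of $S$. This defines a tree rooted at $x^\circ$.

For each $i$, fix $a(i)\in\mathbb Z_3$ such that region $i$ misses $Z_{a(i)+1}$ and $Z_{a(i)+2}$. A *local walk at $i$* is a sequence of $O(\ell)$ pushes from some $(S,u)$ to some $(S',u)$, each of which is in region $i$ or flips a bit of the master key of $Z_{a(i)}$. Refresh walks are local walks with $S'=S$.

**Lemma 6.** Let $S'$ be the parent of $S$, and let $i=i(S)$. For every $u$ there are local walks at $i$ from $(S,u)$ to $(S',u)$ and back.

*Proof.* The two states differ only on edges touching sector $i$ and possibly in the master key of $Z_{a(i)}$. Take the first open site in each of sectors $i-1$ and $i+1$. The cells between their walls form an up-set in both states. Push these cells in an increasing order of the target state. Then flip any master key bits that still differ. ∎

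### 3.4 The base cycles

Fix a path $b_0,b_1,\dots,b_{K-2}$ in the $k$-cube. Call $b_0$ and $b_{K-2}$ the *busy* register values. Since $K-3$ is odd, the grid $\{b_1,\dots,b_{K-3}\}^3$ has a snake-like Hamilton path $\Pi$ from $(b_1,b_1,b_1)$ to $(b_{K-3},b_{K-3},b_{K-3})$. It has an odd number $P=(K-3)^3$ of vertices.

Goddyn and Gvozdjak [6] proved that the $D$-cube has a Hamilton cycle in which any two changes of the same bit are at least $D-3\log_2D$ steps apart. This is at least $D/2$ for large $n$. Fix such a cycle for the data bits.

Let $M$ be the least power of two with
$$M\ge C_2\,nK\log^2\ell,$$
where $C_2$ is a large constant. Since $\log_2M\le h+O(\log n)$, we have $M\le2^{D/2}$. Cut the data cycle into $2^D/M$ segments of $M$ words. The number of segments is even.

We define a cycle $\Gamma$ on vectors $u$, with one *round* for each segment. During a round the registers follow $\Pi$, in opposite directions in successive rounds. At each vertex of $\Pi$, the data bits run through the whole segment, alternately forwards and backwards. Call each such run a *row*. Since $P$ is odd, the last row ends at the last word of the segment. A *closing step* then moves the data to the next segment.

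The row with registers $(b_1,b_1,b_1)$ is the *low row*. The row at the other end of $\Pi$ is the *high row*.

The *base cycles* $\{S\}\times\Gamma$ are disjoint cyclic Gray codes in which no register is ever busy. They contain a fraction $(1-3/K)^3$ of the good states. By (2), any code containing all their states has the redundancy claimed in Proposition 4.

### 3.5 Detours

For each $i$, choose a sector $f(i)$ in $Z_{a(i)+1}$, using no sector more than five times. For each $L$ with $4\le2L+2\le2^h$, fix a simple cycle
$$0=c_0,c_1,\dots,c_{2L+2}=0$$
in the $h$-cube. For large $\ell_0$, this covers the length $L$ of every local walk.

Let $u\to u'$ be a data step of $\Gamma$ in the low row, in the high row, or directly after the high row. Take a local walk at $i$, of length $L$, from $(S,u)$ to $(S',u)$. Its *detour* is the following walk from $(S,u)$ to $(S',u')$.

1. Flip one key bit in sector $f(i)$, changing $\rho_{a(i)+1}$ from $b_1$ to $b_0$, or from $b_{K-3}$ to $b_{K-2}$. Call the detour *low* or *high* accordingly.
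2. Move the counter of sector $i+2$ through the offsets $c_1,\dots,c_{2L+2}$ from its initial value. At offset $c_j$, for $1\le j\le L$, make the $j$th push of the local walk, omitting it if it is idle. At offset $c_{L+1}$, flip the data bit in which $u$ and $u'$ differ.
3. Flip the key bit back.

The flips in sectors $f(i)$ and $i+2$ commute with the local walk, so this is a valid sequence of pushes. For a walk from a parent to a child, we use the counter of sector $i-2$ instead.

**Lemma 7.** A detour is a simple path whose interior avoids the base cycles. The interiors of a low detour and a high detour are disjoint. The two detours between a child and its parent at the same step $u\to u'$ are disjoint.

*Proof.* Write $a=a(i)$. Throughout the interior, $\rho_{a+1}$ is busy, while $\rho_{a+2}$ is defined and not busy. So the interior avoids the base cycles. These two conditions cannot hold in one state for two different values of $a$. An interior state therefore determines $a$, and hence whether the detour is low or high.

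Interior states with different counter offsets are distinct. At most two share a nonzero offset, and they differ by a non-idle push. The two with offset zero differ in a data bit. So the path is simple.

The two detours between child and parent use different counters, whose initial values agree in $S$ and $S'$. They could therefore meet only at offset zero. Up to the same key flip, the states at offset zero are the four distinct states $(S,u)$, $(S',u')$, $(S',u)$, $(S,u')$. ∎

### 3.6 Choosing disjoint detours

Colour the sectors greedily with seven colours so that sectors of equal colour are at cyclic distance at least four. Divide each low row and each high row into seven *slots*, one per colour, each consisting of at least $M/8$ consecutive steps.

There are two kinds of *job*, each with a set of *options*.

- **Refresh jobs.** There is one for each skeleton $S$, round, and open site $\omega$ of $S$. It uses the low row if $|I(\omega)|\le\log^2\ell$, and the high row otherwise. Its options are the steps $u\to u'$ in the slot having the colour of $\omega$'s sector. An option gives the detour of the refresh walk for $(S,u)$ and $\omega$.
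- **Link jobs.** There is one for each edge of the skeleton tree. Its options are the closing steps of rounds that end with the high row. There are at least $2^{D/2-1}$ of these. An option gives the two high detours arising from Lemma 6.

The *footprint* of an option is the set of states on its detours, omitting the last state of each detour.

We use the following variant of the local lemma. The proof is the counting argument of Rosenfeld, in the form of Wanless and Wood [9].

**Lemma 8.** Let $F_j$ be finitely many independent random sets. If $\sum_{j'\ne j}\Pr(F_j\cap F_{j'}\ne\emptyset)\le1/4$ for every $j$, then the sets are pairwise disjoint with positive probability.

*Proof.* Let $q(B)$ be the probability that the sets indexed by $B$ are pairwise disjoint. We show by induction on $|B|$ that $q(B\cup\{j\})\ge q(B)/2$ for $j\notin B$. By independence,
$$q(B\cup\{j\})\ge q(B)-\sum_{j'\in B}\Pr(F_j\cap F_{j'}\ne\emptyset)\,q(B\setminus\{j'\}).$$
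By induction $q(B\setminus\{j'\})\le2q(B)$, which proves the claim. ∎

**Lemma 9.** One option can be chosen for each job so that the footprints are pairwise disjoint.

*Proof.* Choose the options independently and uniformly. Let $z$ be a state in any possible footprint. Outside one region, $z$ has the same open sites as a good state. Therefore, by (1),
$$\Phi(z)\le C_1nK+O(\ell^2)e^{\beta\sqrt{6\ell}}\le(C_1+1)nK.\tag{3}$$
We bound the expected number of chosen footprints containing $z$.

*Refresh jobs.* Fix an interval $I$ of $g$ sites. We count the pairs (job, option) with $I(\omega)=I$ whose footprint contains $z$. There are none unless $I$ is sparse in $z$.

Specify $\omega$, the length of the refresh walk, and the position of $z$ in the detour, counting omitted pushes. There are $O(g^3)$ choices. They tell us which key and counter bits have been flipped. These switches can be located in $z$, because the open sites in their sectors have not changed.

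Undo these flips. The result is either $(S,u')$ or a state on the refresh walk from $(S,u)$. In the first case $(S,u)$ is determined, as the predecessor on the base cycle. In the second case Lemma 5 leaves $e^{O(\sqrt g)}$ possibilities: choose $T$ and the orientation of the edges touching it. Finally, $(S,u)$ and $\omega$ determine the job and the option.

The count is thus at most $e^{(\beta-1)\sqrt g}$ for a constant $\beta$ depending only on $t$. This fixes $\beta$. If $g>\log^2\ell$, the count is at most $e^{\beta\sqrt g}/\ell$.

Each option has probability at most $8/M$. So the expected numbers of low and high refresh footprints containing $z$ are at most
$$\frac{8\Phi(z)}M\qquad\text{and}\qquad\frac{8\Phi(z)}{M\ell},\tag{4}$$
respectively.

*Link jobs.* Suppose that $z$ lies in the footprint of the link from $S$ to its parent at the step $u\to u'$. Given $i(S)$, the state $z$ agrees with $(S,u)$ or $(S,u')$ except on edges touching $O(1)$ known sectors. So there are at most $m2^{O(\ell)}$ such pairs (job, option). The expected number chosen is at most
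$$m\,2^{O(\ell)}\,2^{1-hm/2}.\tag{5}$$

*Conclusion.* Low and high footprints never meet, by Lemma 7 and because their first states have different registers. A low footprint has $O(\log^2\ell)$ states, and a high footprint has $O(\ell)$ states. Sum the relevant bounds over the states of one footprint. By (3), the contribution of (4) is at most $1/8$ if $C_2$ is large. The contribution of (5) is at most $1/8$ if $m$ exceeds a large constant, since $h=\Omega(\ell)$. Lemma 8 applies. ∎

Fix such a choice. Each refresh detour replaces one arc of a base cycle. The two detours of a link replace the arcs $(S,u)\to(S,u')$ and $(S',u)\to(S',u')$ by crossing paths. Distinct jobs replace distinct arcs, because footprints include first states.

The links form a tree, so each one, when inserted, merges two different cycles. The result is a single cyclic Gray code containing every state of every base cycle.

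### 3.7 The charge schedule

The new code still splits into rounds. The skeleton changes only at closing steps, so each round contains a refresh walk for every open site of one skeleton. Hence each round pushes every cell, if we count the omitted idle pushes.

It follows that *every cell receives a non-idle push in any two consecutive rounds*. Indeed, let $w$ be a neighbour of $v$. At some time in the first round $w$ is above $v$, and at some time in the second round $v$ is above $w$.

A *chain* is a sequence of pushes of the code, in time order, in which consecutive pushes act on equal or adjacent cells.

**Lemma 10.** Every chain within one round has length at most $H$, where $H=O(\ell+K^4\log^2\ell)$.

*Proof.* Split the round into its fourteen slots, the stretch between the low and high rows, and the closing step. It suffices to bound chains in each part.

The closing step, or the detour replacing it, has $O(\ell)$ pushes.

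The middle stretch consists of flips. Different switches are not adjacent, so a chain stays on one switch. Its length is $O(P(1+M/D))=O(K^4\log^2\ell)$.

In a slot, each push lies in a region whose middle sector has the slot's colour, or in a switch outside these regions. No two of these sets are adjacent, so a chain stays in one of them.

That set receives $O(\ell)$ pushes other than the data flips prescribed by $\Gamma$. To see this, note that each site lies in at most three intervals $I(\omega)$, so the refresh detours belonging to one sector have total length $O(\ell)$. Also, each counter or key serves only $O(1)$ sectors.

Two prescribed data flips that are consecutive in the chain act on the same switch. They are therefore at least $D/2$ steps of $\Gamma$ apart. Hence the chain has length $O(\ell+M/D)$. ∎

Repeat the code indefinitely in both directions, and number the rounds by integers. Give a push in round $r$ the level $rH+j$, where $j$ is the length of the longest chain in that round ending with this push. Each cell holds the level of its latest push.

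Every push gets a higher level than all earlier pushes of the same or adjacent cells. So these levels realise the states of the code. During round $r$, all levels lie in $[(r-2)H,(r+1)H]$. The width is at most $3H$. This proves Proposition 4 and Theorem 1(a). ∎

## 4. Proof of Theorem 2

We simplify the construction. Take $K$ to be a power of two between $n^{A+1}$ and $2n^{A+1}$, and take $\ell=\lceil A'\log n\rceil$ for a large constant $A'$. Drop (G2) and all refresh jobs. Put $M=1$, and use the binary reflected Gray code for the data bits.

The base cycles miss an $O(n^{-A-1})$ fraction of the states. Positions in $\Gamma$ can be encoded and decoded in polynomial time. If the round of the zero data word ends with the high row, the options of a link correspond to the data words of even weight.

**Explicit links.** The *label* of a skeleton $S\ne x^\circ$ consists of $i=i(S)$, the three register values of $S$, and its orientation on the edges touching sectors $i-2,\dots,i+2$. A label has $O(\log n)$ bits.

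For the link from $S$ to its parent, choose the data word containing twenty copies of the label, in twenty fixed disjoint groups of sectors, and zeros elsewhere. This word has even weight. In Lemma 6, push the cells between the walls in their lexicographically least increasing order. The lengths of the two detours then depend only on the label.

A state $z$ in this link's footprint displays the chosen data word correctly, except in three sectors and one further bit. A majority vote among the copies recovers the label. The label gives $S$ near sector $i$. We recover the rest of $S$ from $z$ by undoing the key flip if $\rho_{a(i)+1}$ is busy, and then zeroing the data bits and master keys.

So different links have disjoint footprints, and we again obtain a single cycle. Moreover, a codeword determines in polynomial time its place on a base cycle or a detour.

**Computing indices.** The code traverses the skeleton tree recursively. When it reaches the link from $S$ to a child, it follows one detour, visits the child's entire subtree, and returns along the other detour.

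The tree has depth at most $m$. Each skeleton has at most $m2^{O(\ell)}=n^{O(1)}$ children, and they can be listed. Encoding and decoding therefore reduce to comparing and adding lengths of subtree visits along one path of the tree. It remains to compute these lengths.

The subtree of $S\ne x^\circ$ consists of the skeletons that agree with $S$ on all edges not touching sectors $1,\dots,i(S)-1$. Each contributes $|\Gamma|$ states, plus a number of detour states determined by its label. There are $n^{O(1)}$ labels. So it suffices to count skeletons with prescribed registers and prescribed orientations on some edges.

This is done by dynamic programming through the sectors. At each stage, enumerate the $2^{O(\ell)}$ orientations of the new edges, and check the prescribed edges, (G1), and the required zero bits. Retain the three partial register sums and the reachability relation among the first $t$ and the latest $t$ cells. This relation detects every directed cycle created by later edges. The table has polynomial size. ∎

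## 5. Proof of Theorem 3

Put $r=t-s$ and $\mu=n/s$, and assume $t\ge3r$. Each window is a disjoint union $A_i\cup B_i\cup A_{i+1}$. Here $A_i$ consists of $r$ *shared* cells, each lying in two windows, and $B_i$ consists of $t-2r$ *private* cells.

Greene and Zaslavsky [7] proved that the number of acyclic orientations of a connected graph $F$ with a prescribed unique peak is
$$W(F)=|\chi_F'(0)|,$$
where $\chi_F$ is the chromatic polynomial.

Let $Y$ be the set of states with a unique peak that is a shared cell. Let $X$ be the set of states obtained as follows. Choose a shared cell $b$ and a neighbour $a$ of $b$, orient $G-a$ acyclically with unique peak $b$, and put $a$ on top. The resulting state has unique peak $a$, so it determines $a$ and $b$. Thus
$$|Y|=\mu r\,W(G),\qquad |X|=\sum_{b\text{ shared}}\ \sum_{a\sim b}W(G-a).$$

Suppose that a non-idle push takes $y$ to a state of $X$. The pushed cell must be $a$. In $y$, the cell $a$ is not a peak, and the only peak of $G-a$ is $b$. Hence $y\in Y$. Distinct codewords have distinct predecessors, so every Gray code misses at least
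$$|X|-|Y|-1\tag{6}$$
states.

To evaluate this, we use Read's formula [8]. Write $(\lambda)_j$ for the falling factorial. A ring of cliques of sizes $a_1,\dots,a_\mu\ge1$, with consecutive cliques completely joined, has chromatic polynomial
$$\prod_i\frac{(\lambda)_{a_i+a_{i+1}}}{(\lambda)_{a_i}}\ \cdot\ \sum_{j\ge0}\left[\binom\lambda j-\binom\lambda{j-1}\right]\prod_i\frac{(a_i)_j}{(a_i+j-1-\lambda)_j}.$$

The sum vanishes at $\lambda=0$. The terms $j=0,1$ contribute $1-\sum_i1/a_i$ to its derivative there. If all $a_i\le r$, the remaining terms contribute $O(\theta^\mu)$, where $\theta=(r-1)/(r+1)<1$.

Adding a vertex whose neighbourhood is a $d$-clique multiplies $\chi$ by $\lambda-d$, and hence multiplies $W$ by $d$. After adding private cells to obtain windows of sizes $t_i$, we therefore have, for large $\mu$,
$$W=\prod_i\frac{(t_i-1)!}{(a_i-1)!}\left(\sum_i\frac1{a_i}-1+O(\theta^\mu)\right).\tag{7}$$

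For private $a$, this gives a ratio $W(G-a)/W(G)$ of exactly $1/(t-1)$, by the clique rule just stated. For shared $a$,
$$\frac{W(G-a)}{W(G)}\ge\frac{r-1}{(t-1)^2}+\Omega(1/\mu).\tag{8}$$
If $r\ge2$, this follows from (7): two window sizes drop by one, one $a_i$ drops to $r-1$, and $\sum_i1/a_i$ increases by $1/(r(r-1))$. If $r=1$, then $G-a$ is a chain of cliques glued at single vertices. In that case $W(G-a)=(t-1)!^{\,\mu-2}(t-2)!^{\,2}$ and $W(G)=(\mu-1)(t-1)!^{\,\mu}$, which again gives (8).

A shared cell has $2(t-2r)$ private neighbours and $3r-1$ shared neighbours. Hence
$$\frac{|X|}{|Y|}\ge\frac{2(t-2r)}{t-1}+\frac{(3r-1)(r-1)}{(t-1)^2}+\Omega(1/\mu)
=1+\frac{(t-3r)(t-r)}{(t-1)^2}+\Omega(1/\mu).$$
Since $t\ge3r$, we obtain $|X|-|Y|=\Omega(W(G))$. By (7), $W(G)\ge2^\mu$ for large $n$. The theorem follows from (6). ∎
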